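\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\tr{{\rm tr}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\ip#1#2{\langle#1|#2\rangle}
\def\E{\mathbb{E}}
\def\dist{{\sf d}}

\begin{document}

\title{Quantum-limited information rates from homodyne records in cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The light emitted by a driven atom-cavity system carries information about the state of the system and about parameters such as the atom-cavity coupling. We show that a homodyne photocurrent can contain the entire quantum Fisher information of this light, up to a constant independent of the measurement time. Only the phase of the reference field is adapted. No coherent absorber, quantum memory or final measurement of the emitter is needed. At unit detection efficiency, the result holds for an open set of full measure among finite-dimensional Markovian emitters, for multilevel atoms with resolved transitions, and for the driven Jaynes-Cummings model with arbitrary detunings and a finite excitation cutoff. The same record removes the entropy of any initial state exponentially fast.
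\end{abstract}

\maketitle

\section{Introduction}

We study an optical emitter, such as an atom in a driven cavity, whose output is monitored by homodyne detection. The observer may adjust the phase of the reference field in response to the photocurrent, as in adaptive phase measurement~\cite{Wiseman}, but never acts on the emitter. We ask how much this observer can learn about the emitter's state and about an unknown parameter $\theta$.

Soklakov and Schack~\cite{SS} computed the instantaneous rates at which a fixed phase $\phi$ yields information about the state and about the coupling $g$ of a strongly driven resonant cavity (see also Ref.~\cite{GW}). They found rates proportional to $\sin^2\phi$ and $\cos^2\phi$, and concluded that the two tasks compete. The benchmark for parameter estimation has since become the quantum Fisher information $F_{\rm out}(T)$ of the light emitted up to time $T$. It bounds the Fisher information of every measurement on that light and grows as $fT$~\cite{GM,CBG,GK}. Fixed homodyne detection and photon counting generally fall short of it~\cite{GM}. General receivers that reach the rate $f$ from the output alone pass the light through a second, specially engineered quantum system~\cite{GG,YHP,GGG}.

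Two recent papers dispense with that system. Mattes {\it et al.}~\cite{Mattes} identified models, including resonant cavity QED, for which a fixed measurement loses no information. Headley and Cabot~\cite{HC}, building on Ref.~\cite{ZZJ}, constructed lossless adaptive measurements for general discrete-time models. They approximate these by displaced photon counting and leave exact optical realizations open. In both papers the saturation identity includes the information left in the conditional state of the emitter. This term is expected, and seen numerically, to be negligible at long times. That does not follow from ergodicity, however: we give an example in which it is the whole of $fT$.

Here we prove, for the three classes of emitters introduced in Sec.~\ref{model}, that the Fisher information $F(T)$ of an adaptive homodyne record alone satisfies
\begin{equation}
0\le F_{\rm out}(T)-F(T)\le C\qquad\text{for all }T.
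\end{equation}
The main step is a bound on the information left in the emitter that is uniform over all phase feedback laws. Section~\ref{state} treats information about the state and Sec.~\ref{coupling} information about the parameter. Both use a single property of the emitter, which is established in Sec.~\ref{transparent}. Section~\ref{discussion} discusses consequences and limitations.

\section{Model}\label{model}

The emitter has Hilbert space $V=\mathbb C^d$ with $d\ge2$, Hamiltonian $H$, and one coupling operator $L_k$ for each of $m$ output channels. Its unconditional evolution is generated by
\begin{equation}
{\cal L}(\rho)=K\rho+\rho K^\dag+\sum_kL_k\rho L_k^\dag,
\qquad K=-iH-\tfrac12\sum_kL_k^\dag L_k .
\end{equation}
The operators depend smoothly on a real parameter $\theta$. A prime denotes $\partial_\theta$, and all quantities are evaluated at a reference value $\theta_0$. The inputs are in the vacuum, with any coherent drive included in $H$.

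Every channel is measured by homodyne detection with unit efficiency. A {\it strategy} specifies the phases $\phi_k(t)$ as predictable functions of the integrated photocurrents $Y_k$. It may depend on $\theta_0$ but not on the true $\theta$. Let $Q$ be the law under which the $Y_k$ are independent standard Wiener processes. The measurement is described by the It\^o equation~\cite{WM,BG}
\begin{equation}\label{M}
dM_t=\Big(K\,dt+\sum_ke^{-i\phi_k}L_k\,dY_k\Big)M_t,\qquad M_0=1 .
\end{equation}
For vectors $u,v$, the overlap $\ip{M_tu}{M_tv}$ is a $Q$-martingale. On bounded time intervals, all moments of $M_t$ and $M_t^{-1}$ are bounded uniformly in the strategy.

We write the initial state as $\rho_0=\psi_0\psi_0^\dag$, where the matrix $\psi_0$ may depend smoothly on $\theta$. Such matrices carry the Hilbert-Schmidt inner product. With $\psi_t=M_t\psi_0$, the physical law $P$ of the record has density $\|\psi_t\|^2$ relative to $Q$. The conditional state is $\rho_t=\hat\psi_t\hat\psi_t^\dag$, where $\hat\psi_t=\psi_t/\|\psi_t\|$. Below, $C$ and $\alpha$ are positive constants that may change from line to line but never depend on the time or the strategy.

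We call the emitter {\it transparent} if there is a $\delta>0$ such that
\begin{equation}\label{T}
\E_Q\,|\ip{M_1u}{M_1v}|\ge\delta
\end{equation}
for every strategy and every orthonormal pair $u,v\in V$. In words, no choice of phases keeps two orthogonal states orthogonal. A transparent emitter has a unique steady state $\rho_{\rm ss}$. Otherwise there would be two steady states with orthogonal supports, each invariant under $K$ and the $L_k$, contradicting Eq.~(\ref{T}). Hence the range of ${\cal L}^\dag$ consists of all operators with zero mean in $\rho_{\rm ss}$.

We shall prove transparency for three classes.

(i) {\it Generic emitters.} The eigenvalues of $L_1$ have differences $\lambda_k-\lambda_1$, $2\le k\le d$, that are linearly independent over $\mathbb Q$, and no two of its eigenvectors are orthogonal. The Hamiltonian and the other channels are arbitrary.

(ii) {\it Atoms with resolved transitions.} Every $L_k$ has rank one, $L_1^2=0$, and $K,L_1,\dots,L_m$ have no common invariant subspace other than $0$ and $V$. This includes a driven two-level atom at any detuning.

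(iii) {\it Cavity QED.} With cavity mode $a$ and $\sigma=\ket{\rm g}\bra{\rm e}$,
\begin{equation}
H=iE(a^\dag-a)+ig(a^\dag\sigma-\sigma^\dag a)+\Delta_ca^\dag a+\Delta_a\sigma^\dag\sigma,
\quad L_1=\sqrt{2\kappa}\,a,\quad L_2=\sqrt\gamma\,\sigma .
\end{equation}
Here $E,g\ne0$, $\kappa>0$, $\gamma\ge0$, and the detunings are arbitrary. The space is truncated to at most $n$ excitations, $N=a^\dag a+\sigma^\dag\sigma\le n$, for any $n\ge2$.

\section{Inference}

\subsection{Information about the quantum state}\label{state}

Assume that the emitter is transparent. Define the distance of $v$ from the line through $u$ by
\[
\dist(v,u)^2=\min_{z\in\mathbb C}\|v-zu\|^2=\|v\|^2-|\ip uv|^2/\|u\|^2 .
\]
For orthonormal $u,v$, Eq.~(\ref{T}) and the Cauchy-Schwarz inequality give $\E_Q[\,|\ip{M_1u}{M_1v}|^2/\|M_1u\|^2]\ge\delta^2$. Applying this to the component of $v$ orthogonal to $u$, we find for all vectors $u\ne0$ and $v$ that
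\begin{equation}\label{step}
\E_Q\,\dist(M_1v,M_1u)^2\le(1-\delta^2)\,\dist(v,u)^2 .
\end{equation}
Given the past record, the continuation of a strategy is again a strategy. We can therefore iterate, and on a final fraction of a step the left side cannot increase. Thus
\begin{equation}\label{contract}
\E_Q\,\dist(M_tv,M_tu)^2\le Ce^{-\alpha t}\|v\|^2 .
\end{equation}

Let $1-\epsilon_t^2$ be the largest eigenvalue of $\rho_t$, and let $\psi^i$ be the nonzero columns of $\psi_t$. Then
\[
\|\psi_t\|^4\epsilon_t^2\le\|\psi_t\|^4(1-\tr\rho_t^2)=\sum_{i,j}\|\psi^i\|^2\,\dist(\psi^j,\psi^i)^2 .
\]
Taking square roots and using Cauchy-Schwarz with Eq.~(\ref{contract}), we obtain
\begin{equation}\label{eps}
\E_P\,\epsilon_t\le\sum_{i,j}\E_Q\big[\|\psi^i\|\,\dist(\psi^j,\psi^i)\big]\le Ce^{-\alpha t}.
\end{equation}
The von Neumann entropy obeys $S(\rho_t)\le(2+\ln d)\,\epsilon_t$, which proves the following.

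\medskip\noindent{\bf Result 1.} {\it For a transparent emitter, every initial state and every strategy, $\E_P\,S(\rho_t)\le Ce^{-\alpha t}$.}\medskip

Purification under a fixed measurement is known~\cite{MK,BFPP,BAGG}, and the use of the area spanned by two vectors follows Ref.~\cite{BFPP}. We need uniformity in the strategy because the optimal phases depend on the record.

\subsection{Information about the coupling and other parameters}\label{coupling}

The Fisher information of the record is $F(T)=\E_P[(\partial_\theta\ln\|\psi_T\|^2)^2]$. For a prior of small variance $v_0^2$, the Shannon information considered in Ref.~\cite{SS} is $v_0^2F/2$ to leading order. We continue to assume transparency.

\paragraph*{The quantum limit.}
Define
\[
G=H'+\tfrac i2\sum_k(L_k^\dag L_k'-L_k'^\dag L_k),\qquad \bar G=\tr(\rho_{\rm ss}G),
\]
and let $X$ be a Hermitian solution of ${\cal L}^\dag(X)=G-\bar G$. Put
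\begin{equation}\label{f}
J_k=L_k'+i[X,L_k],\qquad f=4\sum_k\tr(\rho_{\rm ss}J_k^\dag J_k).
\end{equation}
This is the known quantum Fisher information rate~\cite{CBG,GK}. We work with the modified derivative
\[
\chi_t=\psi_t'+i(X+\bar Gt)\psi_t ,
\]
and fix the additive constant in $X$ so that ${\rm Im}\ip{\psi_0}{\chi_0}=0$. The equation for $X$ is equivalent to $K'+i[X,K]+i\bar G=-\sum_kL_k^\dag J_k$. Differentiating Eq.~(\ref{M}) therefore gives
\begin{equation}\label{chi}
d\chi=\Big(K\chi-\sum_kL_k^\dag J_k\psi\Big)dt+\sum_ke^{-i\phi_k}(L_k\chi+J_k\psi)\,dY_k .
\end{equation}
By It\^o's rule, $\ip\psi\chi$ has no drift and $\|\chi\|^2$ has drift $\sum_k\|J_k\psi\|^2$. Hence, for every strategy,
\begin{equation}\label{total}
4\E_Q\|\chi_T\|^2=4\|\chi_0\|^2+4\int_0^T\sum_k\tr\big[J_k^\dag J_k\,e^{t{\cal L}}(\rho_0)\big]dt=fT+O(1).
\end{equation}
The last step holds because $\sum_kJ_k^\dag J_k-f/4$ lies in the range of ${\cal L}^\dag$.

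For zero phases, $\psi_T$ is a purification of the output state, written in the quadrature representation. So is $e^{i(\theta-\theta_0)(X+\bar GT)}\psi_T$, whose derivative is $\chi_T$. Monotonicity of the quantum Fisher information~\cite{BC} now shows that
\begin{equation}\label{upper}
F(T)\le F_{\rm out}(T)\le fT+C .
\end{equation}

\paragraph*{The information balance.}
Decompose $\chi/\|\psi\|=\omega\hat\psi+\xi$, where $\omega$ is a complex number and $\ip{\hat\psi}{\xi}=0$. Since $\partial_\theta\ln\|\psi\|^2=2\,{\rm Re}\,\omega$, Eq.~(\ref{total}) becomes
\begin{equation}\label{balance}
F(T)+4\E_P\|\xi_T\|^2+4\E_P({\rm Im}\,\omega_T)^2=fT+O(1).
\end{equation}
The second term represents information stored in the conditional state, and the third represents information lost in the measurement. This balance and the operator $X$ are continuous-time counterparts of the decomposition and stationary compensator of Ref.~\cite{HC}.

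Under $P$, the innovations $dW_k=dY_k-2\,{\rm Re}(e^{-i\phi_k}\ip{\hat\psi}{L_k\hat\psi})dt$ are Wiener increments, and
\begin{equation}\label{omega}
d\omega=\sum_k\Big[e^{-i\phi_k}\ip{\hat\psi}{L_k\xi+J_k\hat\psi}+e^{i\phi_k}\ip{L_k\hat\psi}{\xi}\Big]dW_k .
\end{equation}
In particular,
\begin{equation}\label{c}
d\,{\rm Im}\,\omega=\sum_k{\rm Im}(e^{-i\phi_k}c_k)\,dW_k,\qquad
c_k=\ip{\hat\psi}{L_k\xi}-\ip{\xi}{L_k\hat\psi}+\ip{\hat\psi}{J_k\hat\psi}.
\end{equation}
It\^o's rule also gives an equation for $\hat\psi$ with bounded coefficients, and one for $\xi$ whose coefficients are polynomial in $\hat\psi$ and real-affine in $\xi$. The latter do not involve $\omega$, because adding a multiple of $\psi$ to $\chi$ preserves Eq.~(\ref{chi}). They are linear in $\xi$ when all $J_k$ vanish.

\paragraph*{The stored information.}
We claim that, for every strategy and every $T$,
\begin{equation}\label{stored}
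\E_P\|\xi_T\|^2=\E_Q\,\dist(\chi_T,\psi_T)^2\le C .
\end{equation}

We first need a moment slightly higher than the second. Take unit vectors $u,v$, and let $P_u$ be the law with density $\|M_tu\|^2$. Temporarily form $\omega$ and $\xi$ from $\psi=M_tu$ and $\chi=M_tv$, which corresponds to $J_k=0$. Over a unit time step, the conditional mean of $\|\xi\|^2$ is multiplied by at most $1-\delta^2$, by Eq.~(\ref{step}). That of $\|\xi\|^4$ is multiplied by at most $C$, by linearity. H\"older's inequality bounds the factor for $\|\xi\|^{2\nu}$ by $(1-\delta^2)^{2-\nu}C^{\nu-1}$ when $1<\nu<2$.

Fix $\nu$ so close to $1$ that this factor is less than $1$. Then $\E_{P_u}\|\xi_t\|^{2\nu}$ decays exponentially. By Eq.~(\ref{omega}) and the Burkholder-Davis-Gundy inequality, so do the $L^{2\nu}$ norms of the increments of $\omega$ over successive unit intervals. Summing them gives
\begin{equation}\label{moment}
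\E_{P_u}\big(\|M_tv\|/\|M_tu\|\big)^{2\nu}\le C .
\end{equation}

Return to the actual $\psi$ and $\chi$. Let $T_j=\min(j,T)$. By linearity,
\begin{equation}\label{duhamel}
\chi_T=M_T\chi_0+\sum_{j=1}^{\lceil T\rceil}M_TM_{T_j}^{-1}B_j\psi_{T_j},
\end{equation}
where $B_j\psi_{T_j}$ is the value at $T_j$ of the solution of Eq.~(\ref{chi}) that starts from zero at $T_{j-1}$. The matrix $B_j$ is a product of solutions of linear equations over at most one time unit. Its conditional $Q$-moments are thus bounded, and since the conditional density of $P$ over that step has bounded moments too, $\E_P\|B_j\|^4\le C$.

Fix $j$ and condition on the record up to $T_j$. Abbreviate $M=M_TM_{T_j}^{-1}$, $B=B_j$, $\hat\psi=\hat\psi_{T_j}$ and $\epsilon=\epsilon_{T_j}$. The singular value decomposition gives
\[
\hat\psi=\sqrt{1-\epsilon^2}\;ue^\dag+r,\qquad \|u\|=\|e\|=1,\quad\|r\|=\epsilon .
\]
Put $v=Bu$. In the minimum defining $\dist$, try both $z=0$ and $z=\ip{Mu}{Mv}/\|Mu\|^2$. The better of the two gives
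\[
\dist(MB\hat\psi,M\hat\psi)\le\dist(Mv,Mu)+\|MBr\|+\|Mv\|\min\big(1,\|Mr\|/\|Mu\|\big).
\]
The conditional $Q$-mean squares of the first two terms are at most $C\|B\|^2e^{-\alpha(T-T_j)}$ and $\|B\|^2\epsilon^2$. The squared minimum is at most $1$ and has $P_u$-mean at most $\epsilon^2$. H\"older's inequality and Eq.~(\ref{moment}) therefore bound the mean square of the third term by $C\|B\|^2\epsilon^{2-2/\nu}$.

Now multiply by $\|\psi_{T_j}\|^2$ and average over the past, using Cauchy-Schwarz and Eq.~(\ref{eps}). The $j$th term of Eq.~(\ref{duhamel}) has mean square distance at most $C(e^{-\alpha(T-T_j)}+e^{-\alpha T_j})$ from the line through $\psi_T$. The square roots of these bounds have a bounded sum, and $\E_Q\|M_T\chi_0\|^2=\|\chi_0\|^2$. Minkowski's inequality proves Eq.~(\ref{stored}).

\paragraph*{The lost information.}
Choose update times $0=t_0<t_1<\cdots$ tending to infinity, with gaps at most $1$, and set
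\begin{equation}\label{rule}
\phi_k(t)=\arg c_k(t_j)\qquad\text{for }t_j<t\le t_{j+1},
\end{equation}
where $\arg0=0$. The controller computes $c_k$ from the record by integrating the equations for $\psi$ and $\chi$. On each interval,
\[
|{\rm Im}(e^{-i\phi_k}c_k(t))|\le|c_k(t)-c_k(t_j)| .
\]
The It\^o coefficients of $c_k$ are bounded by $C(1+\|\xi\|)$. By Eq.~(\ref{stored}), the mean square of the right side is thus at most $C(t-t_j)$. It\^o's isometry applied to Eq.~(\ref{c}) yields
\[
\E_P({\rm Im}\,\omega_T)^2\le C\sum_{t_j<T}(t_{j+1}-t_j)^2 .
\]
Combining this with Eqs.~(\ref{upper}), (\ref{balance}) and (\ref{stored}) gives our main result.

\medskip\noindent{\bf Result 2.} {\it For a transparent emitter and any initial state, the record obtained with the rule~(\ref{rule}) satisfies, for all $T$,
\[
fT-C-C\sum_{t_j<T}(t_{j+1}-t_j)^2\;\le\;F(T)\;\le\;F_{\rm out}(T)\;\le\;fT+C .
\]
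A constant update interval $\tau$ gives a rate of at least $f-C\tau$. The intervals $t_{j+1}-t_j=(j+1)^{-2/3}$ give $F_{\rm out}(T)-F(T)\le C$.}\medskip

The strategy does not depend on $T$. When $F(T)>0$, the estimator $\theta_0+2\,{\rm Re}\,\omega_T/F(T)$ is locally unbiased and has variance $1/F(T)$.

\subsection{Transparent emitters}\label{transparent}

Suppose that Eq.~(\ref{T}) fails for every $\delta>0$. We derive algebraic consequences and show that they are impossible in each of the three classes.

\paragraph*{A limiting measure.}
We use the occupation-measure method of stochastic control. Take strategies and orthonormal pairs along which the left side of Eq.~(\ref{T}) tends to zero, and put $x_t=(M_tu,M_tv)$. By the martingale property, the mean modulus of the overlap tends to zero uniformly for $t\le1$.

Draw $t$ uniformly from $[0,1]$. By the moment bounds on $M_t^{\pm1}$, the laws of $(t,x_t,\phi(t))$, with phases taken modulo $2\pi$, have a weak limit point $\mu$. It is carried by orthogonal pairs $x=(u,v)$ of nonzero vectors. It\^o's formula passes to the limit and gives
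\begin{equation}\label{weak}
\int(\partial_t+{\cal A})h\,d\mu=0
\end{equation}
for smooth $h(t,x)$ with compact support in $(0,1)\times(V\setminus0)^2$. Here ${\cal A}$ is the generator of Eq.~(\ref{M}) acting on both vectors.

Let $D_B$ denote the holomorphic derivative in the direction $Bx=(Bu,Bv)$, and $\bar D_B$ its conjugate. The noise vector fields of ${\cal A}$ are $e^{-i\phi_k}D_{L_k}+e^{i\phi_k}\bar D_{L_k}$. On holomorphic functions,
\[
{\cal A}=D_K+\tfrac12\sum_ke^{-2i\phi_k}\big(D_{L_k}^2-D_{L_k^2}\big).
\]

Let $\Sigma\subset(V\setminus0)^2$ be the support of the law of $x$. For each open set $U$ meeting $\Sigma$, consider the ideal of polynomials in $x,\bar x$ that vanish on $\Sigma\cap U$. The polynomial ring is Noetherian, so we may fix a $U$ whose ideal $\mathfrak p$ is maximal in this family. Put $\Sigma_0=\Sigma\cap U$.

By maximality, a polynomial that vanishes on a nonempty open part of $\Sigma_0$ belongs to $\mathfrak p$. Consequently $\mathfrak p$ is prime, and finitely many polynomials outside $\mathfrak p$ are simultaneously nonzero on such a part. We use these facts throughout. Let $\mathfrak h$ be the set of holomorphic polynomials in $\mathfrak p$.

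Take $p\in\mathfrak p$ and a smooth $b(t,x)\ge0$ with compact support in $(0,1)\times U$. For $h=b|p|^2$, only the squares of the noise derivatives of $p$ survive in Eq.~(\ref{weak}). Hence, almost everywhere on $U$,
\begin{equation}\label{noise}
e^{-i\phi_k}D_{L_k}p+e^{i\phi_k}\bar D_{L_k}p=0 .
\end{equation}
In particular $D_{L_k}\mathfrak h\subset\mathfrak h$. For $p\in\mathfrak h$, the test functions $h=bp$ then give, almost everywhere on $U$,
\begin{equation}\label{drift}
D_Kp=\tfrac12\sum_k\beta_kD_{L_k^2}p,\qquad \beta_k=\E_\mu[e^{-2i\phi_k}\,|\,t,x].
\end{equation}

\paragraph*{An arc of orthogonal pairs.}
Write $L=L_1$ and $D=D_L$, and let $Z$ be the zero set of $\mathfrak p$. There are two alternatives.

(A) If $D\mathfrak p\subset\mathfrak p$, then also $\bar D\mathfrak p\subset\mathfrak p$. Taylor expansion shows that $e^{zL}x\in Z$ for all $x\in Z$ and $z\in\mathbb C$.

(B) Otherwise some real $q\in\mathfrak p$ has $Dq\notin\mathfrak p$. By Eq.~(\ref{noise}), $e^{-2i\phi_1}=-\bar Dq/Dq$ almost everywhere on the part of $U$ where $Dq\ne0$. The same equation shows that the real vector field $i(\bar Dq\,D-Dq\,\bar D)$ maps $\mathfrak p$ into itself, so its flow preserves $Z$. Its orbit through a point $x\in Z$ with $Dq(x)\ne0$ is locally $e^{z(s)L}x$, where $z(s)$ is a regular analytic arc through $0$. Along this orbit, $dz/d\bar z=-\bar Dq/Dq$.

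Since $\ip uv\in\mathfrak p$, in either case there is a nonempty open part of $\Sigma_0$ on which
\begin{equation}\label{arc}
\ip{e^{zL}u}{e^{zL}v}=0\quad\text{for $z$ on a regular analytic arc through }0 .
\end{equation}

\paragraph*{Class (i).}
Subtracting a scalar from $L$ does not affect Eq.~(\ref{arc}), so let $\lambda_1=0$. Expand $u$ and $v$ in the eigenvectors $e_k$ of $L$, and put $A_k=e^{\lambda_kz}$. Then Eq.~(\ref{arc}) reads
\[
\Phi=\sum_{j,k}\bar u_jv_k\ip{e_j}{e_k}\,\bar A_jA_k=0 .
\]

Suppose that the arc is straight, $z=z_0s$ with $s$ real. Order $\mathbb C$ lexicographically. Among the terms with $\bar u_jv_k\ne0$, exactly one has the largest exponent $\overline{z_0\lambda_j}+z_0\lambda_k$. Its coefficient is nonzero, which contradicts the linear independence of exponentials.

If the arc is not straight, the $2d-2$ power series $\lambda_kz(s)$ and $\bar\lambda_k\bar z(s)$, $k\ge2$, are linearly independent over $\mathbb Q$. We use Ax's theorem~\cite{Ax}: if $y_1,\dots,y_l\in s\mathbb C[[s]]$ are linearly independent over $\mathbb Q$, then $\mathbb C(y_1,\dots,y_l,e^{y_1},\dots,e^{y_l})$ has transcendence degree at least $l+1$ over $\mathbb C$.

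Our series lie in $\mathbb C(z,\bar z)$. The $2d-2$ functions $A_k,\bar A_k$ therefore have transcendence degree at least $2d-3$, and all their polynomial relations are multiples of one irreducible polynomial $\Gamma$. It divides $\Phi$ and also $\Phi^*$, the conjugate relation obtained by exchanging $u$ and $v$. Both have degree at most one in each of the two groups of variables. Moreover $\Gamma$ involves both groups, since the functions $e^{\lambda_kz}$ are linearly independent on any arc. Thus $\Phi$ and $\Phi^*$ are nonzero constant multiples of $\Gamma$.

Comparing coefficients shows that $\bar u_jv_k$ is a fixed multiple of $\bar v_ju_k$ for all $j,k$. Hence $v$ is parallel to $u$, a contradiction.

\paragraph*{A common root.}
In classes (ii) and (iii) we have $L^{n+1}=0$ and $L^n=\ket o\bra w$, with $\|o\|=1$ and $w\ne0$. In class (ii), $n=1$. In class (iii), $o=\ket{0,{\rm g}}$ and $w\propto\ket{n,{\rm g}}$.

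Apply Eqs.~(\ref{noise}) and (\ref{drift}) to linear forms in $u$. They show that the span of the vectors $u$ occurring in $\Sigma_0$ is invariant under $K$ and all $L_k$. In class (ii) this span is $V$. In class (iii) it contains a nonzero null vector $y_g\ket{0,{\rm g}}+y_e\ket{0,{\rm e}}$ of $a$, which $aK-E$ maps to $gy_e\,o$. It therefore contains $o$ and $K^no$, and $\bra{n,{\rm g}}K^n\ket o=E^n\sqrt{n!}\ne0$. In both classes, then, $\ip ou$ and $\ip wu$ lie outside $\mathfrak p$. The same holds for $v$.

Take a point with $\ip wu\ip wv\ne0$. The polynomials
\[
p_u(z)=\ip o{e^{zL}u},\qquad p_v(z)=\ip o{e^{zL}v}
\]
have degree $n$. The polynomial $\Phi(z,y)=\ip{e^{\bar yL}u}{e^{zL}v}$ has degree $n$ in each variable, and its leading coefficient in $y$ is a nonzero multiple of $p_v(z)$. In particular it is not zero, which excludes (A).

By Eq.~(\ref{arc}), $\Phi$ shares infinitely many zeros $(z,\bar z)$ with the polynomial $\Phi^*$ obtained by exchanging $u$ and $v$. They therefore have a common factor $\Gamma$ with $\deg_z\Gamma\ge1$. The leading $y$-coefficient of $\Phi$ has the full $z$-degree of $\Phi$. Degrees add under multiplication, so every factor of $\Phi$ has the same property. The leading $y$-coefficient of $\Gamma$ is thus nonconstant, and it divides both $p_v$ and $p_u$. Their resultant vanishes on an open part of $\Sigma_0$, so
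\begin{equation}\label{res}
R(u,v)={\rm Res}(p_u,p_v)\in\mathfrak h .
\end{equation}

\paragraph*{Class (ii).}
Here $R=\pm(\ip ou\ip wv-\ip wu\ip ov)$ is an antisymmetric form of rank two. Each $L_k^2$ is a multiple of $L_k$, so Eq.~(\ref{drift}) gives $D_K\mathfrak h\subset\mathfrak h$. The span ${\cal W}$ of the vectors $u\wedge v$ over $\Sigma_0$ is therefore a submodule of $\bigwedge^2V$ for the complex Lie algebra generated by $K$ and the $L_k$. It is annihilated by $R$.

An irreducible complex Lie subalgebra of $\mathfrak{gl}(V)$ that contains a rank-one operator contains either $\mathfrak{sl}(V)$ or the symplectic algebra of a nondegenerate antisymmetric form~\cite{GQS}. For $\mathfrak{sl}(V)$, the module $\bigwedge^2V$ is irreducible, which forces $R=0$.

For a symplectic algebra with $d\ge4$, the module is the sum of the irreducible kernel of the form and a line containing no nonzero $u\wedge v$. Then ${\cal W}$ contains that kernel, so $R$ is proportional to the symplectic form. This contradicts the rank of $R$.

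\paragraph*{Class (iii).}
We first show that $e^{-zL}Ke^{zL}$ is a polynomial of degree $n+1$ whose leading coefficient is a nonzero multiple of $L^n$. Each commutator with $L$ lowers the excitation number by one. Only the term $Ea^\dag$ can survive $n+1$ commutators, and the result is proportional to $\ket{0,{\rm g}}\bra{n,{\rm g}}$. Without truncation this iterated commutator would vanish. Truncation removes just the nonzero term $a^{n+1}a^\dag\ket{n,{\rm g}}$ from its binomial expansion, so the coefficient is nonzero.

Since $L_2^2=0$, Eq.~(\ref{drift}) and alternative (B) give
\[
2Dq\,D_Kp+\bar Dq\,D_{L^2}p\in\mathfrak p\qquad(p\in\mathfrak h).
\]
Take $x\in\Sigma_0$ with $Dq(x)\ne0$. For each $z$ on its arc, apply this relation at the point $e^{zL}x\in Z$ to the polynomial $p\circ e^{-zL}\in\mathfrak h$. We obtain
\begin{equation}\label{poly}
2\,dp_x\big(e^{-zL}Ke^{zL}x\big)=\frac{dz}{d\bar z}\,dp_x(L^2x),
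\end{equation}
where $dp_x$ is the differential of $p$ at $x$.

Suppose that $dp_x(L^nx)\ne0$. Then Eq.~(\ref{poly}) makes $dz/d\bar z$ equal on the arc to a polynomial $\Pi(z)$ of degree $n+1$. Write $y=\bar z$, and let $\Pi^*$ have the conjugate coefficients. The identity $|dz/d\bar z|=1$ and its derivative give
\[
\Pi(z)\Pi^*(y)=1,\qquad \partial_z\Pi(z)+\Pi(z)\,\partial_y\Pi^*(y)=0 .
\]
Both equations hold on an irreducible complex algebraic curve on which $z$ is nonconstant, and hence unbounded. Along a sequence with $z\to\infty$, the variable $y$ tends to a root $y_0$ of $\Pi^*$, of multiplicity $l$ say. The two equations give
\[
|y-y_0|^l\asymp|z|^{-n-1},\qquad |y-y_0|^{l-1}\asymp|z|^{-1}.
\]
Thus $l=(n+1)/n$, which is not an integer for $n\ge2$. We conclude that $D_{L^n}\mathfrak h\subset\mathfrak h$.

It follows that $R\circ e^{sL^n}\in\mathfrak h$ for all $s$. The map $e^{sL^n}$ adds the constant $s\ip wu$ to $p_u$, and similarly for $v$. So, for every $s$, the polynomials $p_u/\ip wu$ and $p_v/\ip wv$ take the value $-s$ at a common point. They are therefore equal.

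Let $P_g$ project onto the atomic ground state. The coefficients of $p_u$ are nonzero multiples of the components of $P_gu$. Hence the components of $P_gu\wedge P_gv$ belong to $\mathfrak h$. Their span is preserved by $D_{L^2}$, because $P_g$ commutes with $L$. Equation~(\ref{drift}) now gives
\[
P_gKu\wedge P_gv+P_gu\wedge P_gKv=0\quad\text{on }\Sigma_0 .
\]
Choose a point with $\ip ou\ne0$, and subtract a multiple of $u$ from $v$ to obtain $\tilde v$ with $P_g\tilde v=0$. The last identity says that $P_gK\tilde v=g\,a^\dag\sigma\tilde v$ is a multiple of $P_gu$. This vector has no component along $o$, so it vanishes. Since $a^\dag\sigma$ is injective on states with the atom excited, $\tilde v=0$. Again $v$ is parallel to $u$, a contradiction.

Finally, condition (i) excludes only a Lebesgue-null set of matrices $L_1$. Transparency is also an open property, because $M_1$ depends continuously in $L^2(Q)$ on $H$ and the $L_k$, uniformly in the strategy. We have proved the following.

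\medskip\noindent{\bf Result 3.} {\it All emitters of classes (i), (ii) and (iii) are transparent. For every $d\ge2$ and $m\ge1$, the transparent emitters form an open dense set of full measure. Results 1 and 2 hold for all of them, whatever the smooth dependence on $\theta$.}

\section{Discussion}\label{discussion}

For a resonant cavity no feedback is needed. The reality of the amplitudes in this case was exploited in Ref.~\cite{Mattes}. If $\Delta_a=\Delta_c=0$ and $\theta=g$, then $K$ and the $L_k$ are real in the number basis, $\bar G=0$, and $X$ can be chosen imaginary. For real $\psi_0$, the phases $\phi_k=0$ keep $\psi$ and $\chi$ real, so no information is lost. Equations~(\ref{balance}) and (\ref{stored}) then give $F(T)=fT+O(1)$.

The amplitude quadrature, singled out in Ref.~\cite{SS} among fixed phases, is therefore asymptotically optimal among all measurements on the output. By Result~1, the same record removes the entire entropy of the state. The vanishing state-information rate found in Ref.~\cite{SS} at this phase is an initial slope at an approximate steady state. It does not express a long-time trade-off, although the speed of purification may depend on the phase. Away from resonance, the rule~(\ref{rule}) achieves both goals.

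Some hypothesis such as transparency is needed for this rule to work. Let $\Omega_1,\Omega_3$ be the real antisymmetric generators of rotations about two axes of $\mathbb R^3$. Take $-iH=\theta\Omega_1$ with $\theta_0\ne0$, a single channel $L=\Omega_3$, and a fixed real initial vector. The unique steady state is maximally mixed. If $f$ were zero, $X$ would commute with $L$. Then ${\cal L}^\dag(X)=\theta_0[X,\Omega_1]$ would be trace-orthogonal to $G=i\Omega_1$, which is impossible. So $f>0$.

In this example the rule selects only the phases $0$ and $\pi$, and it is lossless. But $M_t$ is then an orthogonal matrix for every $\theta$, so $F(T)=0$. All of the information remains in the emitter. The bound~(\ref{stored}) is thus the step that turns a lossless measurement into an optimal record.

Our results concern the local estimation of one parameter with all channels detected efficiently. The constants come from a compactness argument and are not explicit. In class (iii) they may depend on the cutoff, and we have not treated the untruncated cavity. We also leave open whether another homodyne strategy reaches $f$ for every ergodic emitter that is not transparent.

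\end{document}
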